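\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{\bfseries\large HIDDEN PERIODICITIES IN GAUSSIAN SUBORDINATED NOISE:
A CRITERION FOR ASYMPTOTIC NORMALITY AND THE RESONANT LIMITS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study least-squares estimation of amplitudes and frequencies when the noise is a square-integrable function of a stationary Gaussian process. A necessary and sufficient spectral condition for asymptotic normality is obtained whenever the function is a polynomial or some power of the covariance is integrable. For cyclically dependent noise, the rate and the limit law are found for all memory parameters and all frequencies. This decides a conjecture of Ivanov, Leonenko, Ruiz-Medina and Zhurakovsky and covers the resonant case that they left open.
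\end{abstract}

\section{Introduction}

Suppose that we observe, for $t\in[0,T]$,
\begin{equation}\label{model}
x(t)=g(t,\theta)+\varepsilon(t),\qquad
g(t,\theta)=\sum_{k=1}^N(A_k\cos\varphi_kt+B_k\sin\varphi_kt),
\end{equation}
where $\theta=(A_k,B_k,\varphi_k)_{k\le N}$, $A_k^2+B_k^2>0$ and $0<\varphi_1<\dots<\varphi_N$. The noise is $\varepsilon(t)=G(\xi(t))$, with $\xi$ a stationary Gaussian process. The least-squares estimate (LSE) minimizes
\[
Q_T(\tau)=\frac1T\int_0^T[x(t)-g(t,\tau)]^2dt
\]
over a set $\Theta_T$ of parameters whose frequencies are listed as $0\le\lambda_1\le\dots\le\lambda_N$. We ask only that $\Theta_T$ contain a fixed neighbourhood of $\theta$. This allows both the unrestricted LSE and the LSE of Walker (1973), in which the frequencies are kept apart. Put
\[
\hat u_{kT}=\bigl(\hat A_{kT}-A_k,\ \hat B_{kT}-B_k,\ T(\hat\varphi_{kT}-\varphi_k)\bigr)'.
\]
We say that the \emph{classical law} holds at $\varphi_k$, with constant $b\ge0$, if
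\begin{equation}\label{classical}
\sqrt T\,\hat u_{kT}\Longrightarrow N(0,2\pi bJ_k^{-1}),\qquad
J_k^{-1}=\frac{2}{A_k^2+B_k^2}
\begin{pmatrix}A_k^2+4B_k^2&-3A_kB_k&-6B_k\\-3A_kB_k&4A_k^2+B_k^2&6A_k\\-6B_k&6A_k&12\end{pmatrix}.
\end{equation}
For weakly dependent linear noise this law goes back to Whittle (1952), Walker (1973) and Hannan (1973), and $b$ is the spectral density of the noise at $\varphi_k$.

Ivanov, Leonenko, Ruiz-Medina and Zhurakovsky (2013), cited below as ILRZ, took $\xi$ with covariance $\sum_jD_j\cos(\varkappa_jt)(1+t^2)^{-\alpha_j/2}$. Their Theorem 6 gives asymptotic normality of Walker's LSE when $E\varepsilon^4(0)<\infty$ and $m\min_j\alpha_j>1$, where $m$ is the Hermite rank of $G$. They conjectured that it persists for all $\alpha_j\in(0,1)$, and they left open the case where a frequency meets a spectral singularity. The central limit theorem of Ivanov, Leonenko, Ruiz-Medina and Savich (2013) also covers $m=1$, $\min_j\alpha_j>1/2$. Sufficient conditions for periodogram estimates and M-estimates were given by Ivanov and Zhurakovskyi (2014) and Ivanov and Orlovskyi (2016).

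The underlying limit theory begins with Dobrushin and Major (1979), Taqqu (1979) and Breuer and Major (1983). Rosenblatt (1981) found, in discrete time, that Fourier transforms of subordinated sequences can have non-Gaussian limits at exceptional frequencies; see also Arcones (2000). The resonance mechanism in Section 6 is the one found there. Peligrad and Wu (2010) proved a central limit theorem for Fourier transforms of regular sequences at almost every frequency. Spectral sufficient conditions for Gaussian limits are due to Chambers and Slud (1989) and, for isotropic fields, Maini and Nourdin (2024).

This paper gives a condition that is necessary as well as sufficient, at a prescribed frequency and with no parametric form for the covariance. Let $\mu$ and $\nu$ be the spectral measures of $\xi$ and $\varepsilon$. Assume that $G$ is a polynomial, or that the covariance of $\xi$ lies in $L_p$ for some $p<\infty$. Theorem \ref{iff} says that the classical law holds at $\varphi$ \emph{if and only if} the distribution function of $\nu$ has derivative $b$ at $\varphi$ and
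\[
\sup_x\ \mu^{*p}([x-\delta,x+\delta])\ \mu^{*q}([\varphi-x-\delta,\varphi-x+\delta])=o(\delta),\qquad\delta\to0,
\]
for all $p,q\ge1$ such that the Hermite polynomial $H_{p+q}$ occurs in $G$. Theorem \ref{crit} is the corresponding criterion for slower rates. For the covariance of ILRZ, Theorem \ref{cyc} gives the rate and the joint limit law in every case. No fourth moment and no separation of the fitted frequencies is needed. Section 7 shows that the classical law can fail for noise with a locally constant spectral density, and that the standing assumption on $G$ or the covariance cannot be omitted.

\section{Stationary noise and cyclical dependence}

The following two conditions are in force throughout. The letter $C$ without an index denotes constants.

\medskip\noindent\textbf{A1.} The process $\xi$ is real, measurable, mean-square continuous, stationary and Gaussian, with mean $0$ and variance $1$. Its covariance is $\rho(t)=\int e^{i\lambda t}\mu(d\lambda)$, and $\mu$ has no atoms.

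\medskip\noindent\textbf{A2.} $EG(\xi(0))=0$ and $0<EG^2(\xi(0))<\infty$.

\medskip
Write $G=\sum_{n\ge1}C_nH_n/n!$, $c_n=C_n^2/n!$ and $\mu_n=\mu^{*n}$. Then $\sum c_n<\infty$, and $\varepsilon$ has spectral measure $\nu=\sum c_n\mu_n$. A pair $p,q\ge1$ is \emph{active} if $C_{p+q}\ne0$. For a fixed frequency $\varphi$ put $\Delta(x,T)=[x-1/T,x+1/T]$ and
\[
V(T)=\nu(\Delta(\varphi,T)),\qquad
\Pi_{p,q}(T)=\sup_x\mu_p(\Delta(x,T))\,\mu_q(\Delta(\varphi-x,T)).
\]
Since $\mu$ has no atoms,
\begin{equation}\label{atom}
\sup_{n,x}\mu_n(\Delta(x,T))\le\sup_x\mu(\Delta(x,T))\longrightarrow0.
\end{equation}

\noindent\textbf{A3.} For some integer $n_0$, either $C_n=0$ for all $n\ge n_0$, or $\rho\in L_{n_0}(\R)$.

\medskip
The number $n_0$ is unrelated to the Hermite rank, so any polynomial decay of $\rho$ is enough. If $\rho\in L_{n_0}$, the measures $\mu_n$, $n\ge n_0$, have uniformly bounded continuous densities. By \eqref{atom}, \textbf{A3} therefore implies
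\begin{equation}\label{high}
T\,\Pi_{p,q}(T)\to0\quad\text{for active pairs with }p+q\ge2n_0.
\end{equation}

If $\mu$ has a density $f$, we put $h=\sum c_nf^{*n}$. The convolution integrals are evaluated at \emph{every} point, with values in $[0,\infty]$. Section 7 shows that this choice of version matters. The model of ILRZ is the following special case of \textbf{A1} and \textbf{A3}.

\medskip\noindent\textbf{A4.} $\rho(t)=\sum_{j=0}^\kappa D_j\cos(\varkappa_jt)(1+t^2)^{-\alpha_j/2}$, where $D_j>0$, $\sum D_j=1$, $\alpha_j>0$ and $0\le\varkappa_0<\dots<\varkappa_\kappa$.

\medskip
The function $(1+t^2)^{-\alpha/2}$ is the Fourier transform of the probability density
\[
f_\alpha(x)=\frac1{\Gamma(\alpha/2)}\int_0^\infty(4\pi u)^{-1/2}e^{-x^2/(4u)}\,u^{\alpha/2-1}e^{-u}\,du .
\]
This formula shows that $f_\alpha$ is even, decreasing in $|x|$ and continuous off $0$, and that $f_\alpha*f_{\alpha'}=f_{\alpha+\alpha'}$ everywhere. For $\alpha>1$ it is bounded and continuous. Also $f_1(x)\sim\pi^{-1}\log(1/|x|)$ as $x\to0$. For $\alpha<1$, the substitution $u\mapsto u/T^2$ gives
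\begin{equation}\label{mono}
T^{\alpha-1}f_\alpha(x/T)\uparrow\gamma(\alpha)|x|^{\alpha-1}\quad(T\to\infty),\qquad
\gamma(\alpha)=[2\Gamma(\alpha)\cos(\pi\alpha/2)]^{-1}.
\end{equation}

Split each cosine of non-zero frequency into two exponentials, so that
$\rho(t)=\sum_{a\in\mathcal A}d_ae^{i\varkappa_at}(1+t^2)^{-\alpha_a/2}$ with $d_a>0$.
The finite set $\mathcal A$ has an involution $a\mapsto-a$ that reverses $\varkappa_a$ and preserves $d_a$ and $\alpha_a$. For a \emph{word} $\ba=(a_1,\dots,a_n)$ let $|\ba|=n$, $\varkappa(\ba)=\sum\varkappa_{a_i}$, $\alpha(\ba)=\sum\alpha_{a_i}$ and $d(\ba)=\prod d_{a_i}$. Then
\begin{equation}\label{words}
f^{*n}(\lambda)=\sum_{|\ba|=n}d(\ba)f_{\alpha(\ba)}(\lambda-\varkappa(\ba)).
\end{equation}
Define the \emph{resonance exponent}
\[
\beta(\lambda)=\min\{\alpha(\ba):\ \varkappa(\ba)=\lambda,\ C_{|\ba|}\ne0\},\qquad\min\emptyset=\infty .
\]
Let $\mathcal M(\lambda)$ be the finite set of words attaining the minimum, and let $\omega(\lambda)=\sum_{\ba\in\mathcal M(\lambda)}c_{|\ba|}d(\ba)$. The set $\Xi=\{\lambda:\beta(\lambda)\le1\}$ is finite. By \eqref{words} and the uniform bound for large $n$, the function $h$ tends to infinity at the points of $\Xi$, is continuous elsewhere, and is bounded outside any neighbourhood of $\Xi$.

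\section{Consistency}

\begin{theorem}\label{cons}
Under \textbf{A1} and \textbf{A2}, almost surely the LSE exists for all large $T$, and $\hat u_{kT}\to0$ for $k=1,\dots,N$.
\end{theorem}

Two lemmas are needed. Norms and scalar products in Sections 3 and 4 are those of $L_2[0,1]$, and $e_T(s)=\varepsilon(Ts)$. The first estimate in the next proof follows Ivanov (2010) and ILRZ.

\begin{lemma}\label{unif}
Almost surely, for every compact set $\mathcal K\subset L_2[0,1]$,
\[
\sup_{w\in\mathcal K}\ \sup_{\Lambda\in\R}\Bigl|\int_0^1w(s)e^{i\Lambda s}e_T(s)\,ds\Bigr|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Let $\eta(T)=\sup_\lambda T^{-1}|\int_0^Te^{i\lambda t}\varepsilon(t)dt|$, and first let $G$ be a polynomial. Expanding the square and using the Cauchy--Schwarz inequality,
\begin{align*}
E\eta^2(T)&\le\frac2{T^2}\int_0^TE\Bigl|\int_0^{T-u}\varepsilon(t+u)\varepsilon(t)dt\Bigr|du\\
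&\le2\Bigl(T^{-3}\int_{[0,T]^3}|E\,\varepsilon(t+u)\varepsilon(t)\varepsilon(s+u)\varepsilon(s)|\,ds\,dt\,du\Bigr)^{1/2}.
\end{align*}
By the diagram formula, the last expectation is a polynomial without constant term in $\rho(u)$, $\rho(t-s)$ and $\rho(t-s\pm u)$. The bracket is thus at most $CT^{-1}\int_0^{2T}|\rho|$, which tends to $0$ by Wiener's theorem on measures without atoms. Replacing $G$ by $\tilde G$ changes $E\eta(T)$ by at most $E|(G-\tilde G)(\xi(0))|$. Hence $E\eta(T)\to0$ for every $G$.

A Gaussian process whose spectral measure has no atoms is weakly mixing, so each non-zero time shift is ergodic. Cutting $[0,T]$ into blocks of length $H$, the ergodic theorem gives $\limsup\eta(T)\le E\eta(H)$ almost surely. So $\eta(T)\to0$ almost surely. This proves the assertion for indicators of intervals, and then for step functions. The general case follows because $\|e_T\|^2\to E\varepsilon^2(0)$ almost surely.
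\end{proof}

\begin{lemma}\label{cluster}
Let $p_m(s)=\sum_{j=1}^dz_{jm}e^{i\Lambda_{jm}s}$, with real $\Lambda_{jm}$, be bounded in $L_2[0,1]$. Along a subsequence, the indices $j$ split into clusters, such that differences of exponents converge within a cluster and diverge between clusters. The sum over a cluster $c$ equals $e^{i\Lambda_{cm}s}w_{cm}(s)$, where $\Lambda_{cm}$ is one of its exponents, $w_{cm}\to w_c$ in $L_2[0,1]$, and $\|p_m\|^2\to\sum_c\|w_c\|^2$.
\end{lemma}

\begin{proof}
Choose a subsequence along which all differences converge in $[-\infty,\infty]$. Let $y_1,\dots,y_r$ be the offsets from $\Lambda_{cm}$ in one cluster. By Newton's interpolation formula, $w_{cm}$ is a combination of the divided differences $\phi_l(s)$ of $y\mapsto e^{iys}$ at $y_1,\dots,y_l$, $l\le r$, with repeated nodes allowed. These functions converge uniformly in $s$. Their limits are linearly independent, because the $l$th has a zero of exact order $l-1$ at $s=0$. By the Riemann--Lebesgue lemma, the Gram matrix of all the functions $e^{i\Lambda_{cm}s}\phi_l(s)$ converges to a non-singular block-diagonal matrix. The coefficients of $p_m$ in this system are therefore bounded, and converge along a further subsequence.
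\end{proof}

\begin{proof}[Proof of Theorem \ref{cons}]
Fix a path for which Lemma \ref{unif} holds. Take any sequence $T\to\infty$ and any $\tau_T\in\Theta_T$ with $Q_T(\tau_T)\le Q_T(\theta)$. For $p_T(s)=g(Ts,\tau_T)-g(Ts,\theta)$ this inequality reads $\|p_T\|^2\le2\langle e_T,p_T\rangle$. Lemmas \ref{unif} and \ref{cluster}, applied to $p_T/\|p_T\|$ when $p_T\neq0$, give $\|p_T\|\to0$.

Now apply Lemma \ref{cluster} to $p_T$, with the exponents $\pm T\varphi_k$ and $\pm T\lambda_k$. All limits $w_c$ vanish. The $2N$ true exponents lie in different clusters and have fixed non-zero coefficients. Each of these clusters must therefore contain one of the $2N$ fitted exponents, and so exactly one. By the ordering, $T\lambda_k$ is paired with $T\varphi_k$. In that cluster $\|z_Te^{iy_Ts}-z\|\to0$, where $z=(A_k-iB_k)/2$, $z_T$ is its fitted value, and $y_T=T(\lambda_k-\varphi_k)$ converges. This forces $y_T\to0$ and $z_T\to z$.

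Since the sequence was arbitrary, the set $\{Q_T\le Q_T(\theta)\}$ shrinks to $0$ in the local coordinates used to define $\hat u_{kT}$. For large $T$ it lies in a small closed ball contained in $\Theta_T$, on which the minimum is attained.
\end{proof}

\section{Linearization and asymptotic uniqueness}

For a real affine function $w$ on $[0,1]$ define
\[
Z_{kT}(w)=\int_0^1w(s)e^{-iT\varphi_ks}\varepsilon(Ts)\,ds .
\]
We write $1$ and $s$ for the constant and identity functions, and put $Y_{kT}=L_kZ_{kT}$, where
\[
L_kZ=\begin{pmatrix}\re Z(1)\\-\im Z(1)\\B_k\re Z(s)+A_k\im Z(s)\end{pmatrix},\qquad
J_k=\frac12\begin{pmatrix}1&0&B_k/2\\0&1&-A_k/2\\B_k/2&-A_k/2&(A_k^2+B_k^2)/3\end{pmatrix}.
\]
The inverse of $J_k$ is the matrix in \eqref{classical}. Its first two diagonal entries correct those printed in Theorem 6 of ILRZ.

\begin{theorem}\label{lin}
Under \textbf{A1} and \textbf{A2}, almost surely the LSE is unique for all large $T$, and
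\[
Y_{kT}=(J_k+o(1))\,\hat u_{kT}+o(1/T),\qquad k=1,\dots,N .
\]
\end{theorem}

\begin{proof}
In the local coordinates $u=(u_1,\dots,u_N)$, the $k$th harmonic is
\[
g_k(s,u_k)=(A_k+u_k^1)\cos((T\varphi_k+u_k^3)s)+(B_k+u_k^2)\sin((T\varphi_k+u_k^3)s).
\]
Each of its derivatives in $u_k$ has the form $\re(w(s,u_k)e^{iT\varphi_ks})$, with $w$ smooth and independent of $T$. The gradient of $Q_T/2$ at $u=0$ is $-(Y_{kT})_k$. For $k\ne l$, the $(k,l)$ block of its Hessian is $\langle\nabla g_k,\nabla g_l'\rangle$, which is $O(1/T)$ by integration by parts. With $p=g(T\cdot,\tau)-g(T\cdot,\theta)$, the $(k,k)$ block is
\[
\langle\nabla g_k,\nabla g_k'\rangle-\langle e_T-p,\nabla^2g_k\rangle=J_k+O(|u|)+o(1)
\]
by Lemma \ref{unif}. Both estimates are uniform for $|u|\le1$. Hence $Q_T$ is eventually strictly convex on a fixed small ball, and Theorem \ref{cons} gives uniqueness. The expansion follows by integrating the Hessian along the segment from $0$ to the minimizer.
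\end{proof}

A positive function $r_T$, $T\ge2$, will be called a \emph{rate} if $r_T/\sqrt T$ is non-increasing. By Theorem \ref{lin}, $r_T\hat u_{kT}$ is bounded in probability exactly when $r_TY_{kT}$ is, and then
\begin{equation}\label{transfer}
r_T\hat u_{kT}=J_k^{-1}r_TY_{kT}+o_P(1).
\end{equation}
Different harmonics may have different rates.

\section{Central limit theorem}

We fix one harmonic and omit the index $k$. Gaussian laws may be degenerate.

\begin{theorem}\label{crit}
Assume \textbf{A1}--\textbf{A3}, and let $r_T$ be a rate.

\emph{(i)} $r_T\hat u_T$ is bounded in probability if and only if
\begin{equation}\label{V}
r_T^2V(T)=O(1).
\end{equation}

\emph{(ii)} Under \eqref{V}, all subsequential limit laws of $r_T\hat u_T$ are Gaussian if and only if
\begin{equation}\label{P}
r_T^2\,\Pi_{p,q}(T)\to0\quad\text{for every active pair }(p,q).
\end{equation}
\end{theorem}

\begin{theorem}\label{iff}
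Under \textbf{A1}--\textbf{A3}, the classical law \eqref{classical} holds at $\varphi$ with constant $b$ if and only if

\emph{(a)} the function $\lambda\mapsto\nu((-\infty,\lambda])$ has derivative $b$ at $\varphi$, and

\emph{(b)} $T\,\Pi_{p,q}(T)\to0$ for every active pair.

\noindent Harmonics that satisfy these conditions are asymptotically independent.
\end{theorem}

We use multiple Wiener--It\^o integrals $I_n$, their product formula and hypercontractivity; see Janson (1997). A symmetric tensor $\psi\in\mathcal H^{\otimes n}$ defines an operator from $\mathcal H^{\otimes q}$ to $\mathcal H^{\otimes p}$ whenever $p+q=n$. Let $\|\psi\|_*$ be the largest of these operator norms over $p,q\ge1$, with $\|\psi\|_*=0$ for $n=1$. Consider real sequences $F_m=\sum_{n\ge1}I_n(\psi_{nm})$ such that
\begin{equation}\label{tail}
\sup_mEF_m^2<\infty,\qquad\lim_{K\to\infty}\limsup_m\sum_{n>K}EI_n(\psi_{nm})^2=0 .
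\end{equation}

\begin{lemma}\label{chaos}
\emph{(a)} Suppose that finitely many such sequences satisfy $\|\psi_{nm}\|_*\to0$ for every $n$, and that their covariance matrix converges to $\Sigma$. Then they converge jointly to $N(0,\Sigma)$.

\emph{(b)} Suppose that $\|\psi_{nm}\|_*\to0$ for all sufficiently large $n$, but not for all $n$. Then $F_m$ has a non-Gaussian subsequential limit.
\end{lemma}

The proof is in Appendix 1. To apply the lemma, put $\hat w(x)=\int_0^1w(s)e^{ixs}ds$, so that $|\hat w(x)|\le C/(1+|x|)$. Define the measure $\sigma_T(D)=r_T^2\,\nu(\varphi+D/T)$. Then
\begin{equation}\label{cov}
r_T^2\,EZ_T(w)\overline{Z_T(v)}=\int\hat w\,\overline{\hat v}\,d\sigma_T .
\end{equation}
The same identity holds for the $n$th chaos, with $c_n\mu_n$ in place of $\nu$. Under \textbf{A3} and for $K\ge n_0$, the orders above $K$ therefore contribute at most
\begin{equation}\label{A3tail}
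C\,\frac{r_T^2}{T}\sum_{n>K}c_n\le C\sum_{n>K}c_n
\end{equation}
to $r_T^2E|Z_T(w)|^2$.

In the spectral representation of $\xi$, the $n$th kernel of $Z_T(w)$ is $(C_n/n!)\,\hat w(T(\lambda_1+\dots+\lambda_n-\varphi))\in L_2(\mu^{\otimes n})$. It depends on each group of variables only through their sum. So its $(p,q)$ operator norm is $|C_n|/n!$ times the norm $N_{p,q}(T,w)$ of the integral operator
\[
L_2(\mu_q)\to L_2(\mu_p)\quad\text{with kernel }\hat w(T(x+y-\varphi)).
\]
The kernels of $\re Z_T(w)$ and $\im Z_T(w)$ have operator norms no larger than that of the complex kernel, and one of them has at least half that norm.

\begin{lemma}\label{fourier}
Let $r_T$ be a rate satisfying \eqref{V}.

\emph{(a)} For $R\ge1$ and $T\ge2$, we have $\sigma_T([-R,R])\le CR$ and $\int_{|x|>R}x^{-2}d\sigma_T\le C/R$.

\emph{(b)} If $Z'_T$ and $r'_T$ correspond to a different real frequency satisfying \eqref{V}, then $r_Tr'_TEZ_T(w)\overline{Z'_T(v)}\to0$. In particular, $r_T^2EZ_T(w)Z_T(v)\to0$.

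\emph{(c)} For an active pair, $r_T^2\Pi_{p,q}(T)\to0$ implies $r_TN_{p,q}(T,w)\to0$ for every affine $w$. Conversely, $N_{p,q}(T,1)\ge\frac{\sin2}{2}\,\Pi_{p,q}(T)^{1/2}$.
\end{lemma}

\begin{proof}
(a) For $R\le T/2$ we have $\sigma_T([-R,R])=r_T^2V(T/R)\le R\,r_{T/R}^2V(T/R)\le CR$. For larger $R$, use $\sigma_T(\R)\le CT$. Summing over dyadic ranges gives the second bound.

(b) The covariance is an integral against $\nu$. Split the line at the midpoint of the two frequencies and apply the Cauchy--Schwarz inequality on each half. By (a), one factor is bounded and the other tends to $0$. The last assertion is the case of the frequency $-\varphi$, since $\nu$ is symmetric.

(c) Fix an integer $R\ge1$. By (a), the part of the kernel with $|x+y-\varphi|>R/T$ has squared Hilbert--Schmidt norm at most $C/(c_{p+q}Rr_T^2)$. Cut the remaining part into blocks $E_i\times(\varphi-E_j)$, where $E_i=[i/T,(i+1)/T)$. A block vanishes unless $|i-j|\le R+1$, and in that case its norm is at most $C\,\Pi_{p,q}(T/(R+2))^{1/2}$. The blocks on one diagonal have orthogonal domains and orthogonal ranges. Hence
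\[
r_TN_{p,q}(T,w)\le CR^{-1/2}+C(2R+3)\Bigl[(R+2)\,r_{T/(R+2)}^2\,\Pi_{p,q}\bigl(T/(R+2)\bigr)\Bigr]^{1/2}.
\]
Let $T\to\infty$ and then $R\to\infty$. For the converse, test the operator on the indicators of $\Delta(x,T)$ and $\Delta(\varphi-x,T)$, and use $\re\hat1(z)=\sin z/z\ge(\sin2)/2$ for $|z|\le2$.
\end{proof}

\begin{lemma}\label{suff}
Let $r_T$ be a rate. Suppose that $\sigma_T\to b\,dx$ vaguely, that \eqref{P} holds, and that the coordinates of $r_TY_T$ satisfy \eqref{tail}. Then $r_TY_T\Rightarrow N(0,2\pi bJ)$ and $r_T\hat u_T\Rightarrow N(0,2\pi bJ^{-1})$. For several such harmonics the convergence is joint, with independent limits.
\end{lemma}

\begin{proof}
Vague convergence gives \eqref{V}. By Lemma \ref{fourier}(a) and Parseval's identity, \eqref{cov} tends to $2\pi b\int_0^1wv$. Lemma \ref{fourier}(b) then gives $\Cov(r_TY_T)\to2\pi bJ$, and shows that covariances between different harmonics tend to $0$. Apply Lemma \ref{fourier}(c), Lemma \ref{chaos}(a) and \eqref{transfer}.
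\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
(i) Under \eqref{V}, $r_TY_T$ is bounded in $L_2$ by \eqref{cov} and Lemma \ref{fourier}(a). Conversely, let $r_TZ_T(1)$ be bounded in probability. Its part of order above $n_0$ is bounded in $L_2$ by \eqref{A3tail}, so the remaining part $P_T$ is bounded in probability. Hypercontractivity gives $E|P_T|^4\le C(E|P_T|^2)^2$. By the Paley--Zygmund inequality, $|P_T|^2\ge\frac12E|P_T|^2$ with probability bounded away from $0$. Hence $E|P_T|^2$ is bounded. Now \eqref{V} follows from \eqref{cov}, because $|\hat1|$ is bounded away from $0$ on $[-1,1]$.

(ii) Condition \eqref{tail} holds by \eqref{A3tail}. If \eqref{P} holds, apply Lemmas \ref{fourier}(c) and \ref{chaos}(a) along subsequences on which the covariance converges. If \eqref{P} fails, Lemma \ref{fourier}(c) shows that some kernel of $r_T\re Z_T(1)$ or $r_T\im Z_T(1)$ has $\|\cdot\|_*\not\to0$. For all orders $n\ge2n_0$ these norms do tend to $0$, by \eqref{high}. Lemma \ref{chaos}(b), tightness and \eqref{transfer} give a non-Gaussian limit law.
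\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Take $r_T=\sqrt T$. Condition (a) is equivalent to $\sigma_T\to b\,dx$ vaguely. So sufficiency and independence follow from Lemma \ref{suff} and \eqref{A3tail}.

Conversely, assume the classical law. Theorem \ref{crit} gives \eqref{V} and (b). By Lemma \ref{chaos}(a), every limit point of $\Cov(\sqrt TY_T)$ is the covariance of a limit law. Hence $\Cov(\sqrt TY_T)\to2\pi bJ$. Appendix 2 shows that this implies (a).
\end{proof}

The next sufficient condition does not require \textbf{A3}. We call $\varphi$ a Lebesgue point of $u$ if $u(\varphi)<\infty$ and $T\int_{\Delta(\varphi,T)}|u-u(\varphi)|\to0$.

\begin{theorem}\label{leb}
Assume \textbf{A1} and \textbf{A2}, and let $\mu$ have a density $f$. Suppose that $\varphi$ is a Lebesgue point of $h$ and, if $C_1\ne0$, of $f$. Then the classical law holds with $b=h(\varphi)$. In particular, it holds at almost every frequency.
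\end{theorem}

\begin{proof}
We check the hypotheses of Lemma \ref{suff} with $r_T=\sqrt T$. Vague convergence is immediate. Let $\operatorname{av}_T$ denote the mean over $\Delta(\varphi,T)$. For $p+q=n$, the functions $u_M=\min(f^{*p},M)*f^{*q}$ are continuous and increase to $f^{*n}$ at every point. So $\liminf\operatorname{av}_Tf^{*n}\ge f^{*n}(\varphi)$ for $n\ge2$. If $C_1\ne0$, this holds for $n=1$ by assumption. Subtracting from $\operatorname{av}_Th\to h(\varphi)$, we get
\[
\limsup_T\operatorname{av}_T\sum_{n>K}c_nf^{*n}\le\epsilon_K:=\sum_{n>K}c_nf^{*n}(\varphi),\qquad\epsilon_K\to0 .
\]
By Lemma \ref{fourier}(a), the orders above $K$ contribute asymptotically at most $C(R\epsilon_K+1/R)$ to $TE|Z_T(w)|^2$, for each $R\ge1$. This proves \eqref{tail}.

For an active pair, repeat the subtraction with $u_M$ in place of the term $f^{*n}$, and let $K\to\infty$. This gives $\limsup\operatorname{av}_T(f^{*n}-u_M)\le(f^{*n}-u_M)(\varphi)$, which tends to $0$ as $M\to\infty$. Splitting $f^{*p}$ at the height $M$ gives
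\[
\Pi_{p,q}(T)\le\frac{2M}T\sup_x\mu_q(\Delta(x,T))+\int_{\Delta(\varphi,T/2)}(f^{*n}-u_M).
\]
Together with \eqref{atom}, this proves \eqref{P}.
\end{proof}

\section{Limit distribution of the LSE under cyclical dependence}

Let $W_a$, $a\in\mathcal A$, be complex Gaussian white noises on $\R$ with Lebesgue control measure. They satisfy $\overline{W_a(D)}=W_{-a}(-D)$ and are otherwise independent. For $\beta(\varphi_k)<1$ define
\begin{equation}\label{limit}
Z_k(w)=\sum_{\ba\in\mathcal M(\varphi_k)}\frac{C_{|\ba|}}{|\ba|!}\int_{\R^{|\ba|}}\hat w\Bigl(\sum_ix_i\Bigr)
\prod_{i=1}^{|\ba|}\bigl[d_{a_i}\gamma(\alpha_{a_i})|x_i|^{\alpha_{a_i}-1}\bigr]^{1/2}W_{a_i}(dx_i),
\end{equation}
where the integrals are multiple Wiener--It\^o integrals.

\begin{theorem}\label{cyc}
Assume \textbf{A1}, \textbf{A2} and \textbf{A4}, and put $\beta_k=\beta(\varphi_k)$.

\emph{(i)} If $\beta_k>1$, then $\sqrt T\,\hat u_{kT}\Rightarrow N(0,2\pi h(\varphi_k)J_k^{-1})$.

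\emph{(ii)} If $\beta_k=1$, then $\sqrt{T/\log T}\,\hat u_{kT}\Rightarrow N(0,2\omega(\varphi_k)J_k^{-1})$.

\emph{(iii)} If $\beta_k<1$, then $T^{\beta_k/2}\hat u_{kT}\Rightarrow J_k^{-1}L_kZ_k$. This limit has a non-singular covariance matrix. It is Gaussian if and only if every word in $\mathcal M(\varphi_k)$ has length one.

The convergence is joint in $k$. The limits in \emph{(i)} and \emph{(ii)} are independent of one another and of the family of limits in \emph{(iii)}.
\end{theorem}

\begin{proof}
We omit the index $k$.

(i) Here $h$ is continuous at $\varphi$, and so is $f$ if $C_1\ne0$. Theorem \ref{leb} applies.

(ii) Take $r_T^2=T/\log T$. By \eqref{words}, $h(\lambda)-\omega(\varphi)f_1(\lambda-\varphi)$ is bounded near $\varphi$. Hence $\sigma_T\to\pi^{-1}\omega(\varphi)\,dx$ vaguely. For an active pair, \eqref{words} bounds $\Pi_{p,q}(T)$ by a finite sum over words $\ba',\ba''$ of lengths $p,q$. Suppose that the concatenation $\ba$ is not in $\mathcal M(\varphi)$. Then its term is at most
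\[
\int_{\Delta(\varphi,T/2)}f_{\alpha(\ba)}(\lambda-\varkappa(\ba))\,d\lambda=O(1/T).
\]
If $\ba\in\mathcal M(\varphi)$, then $\alpha(\ba')$ and $\alpha(\ba'')$ are below $1$ and have sum $1$. By \eqref{mono}, the term is at most $CT^{-\alpha(\ba')}T^{-\alpha(\ba'')}=C/T$. Thus $r_T^2\Pi_{p,q}(T)=O(1/\log T)$, and Lemma \ref{suff} applies.

(iii) We use the rescaling method of Dobrushin and Major (1979). For each $T$, the process $\xi$ has the same law as
\begin{equation}\label{coupling}
\sum_{a\in\mathcal A}\int e^{i(\varkappa_a+x/T)t}\bigl[d_aT^{-1}f_{\alpha_a}(x/T)\bigr]^{1/2}W_a(dx).
\end{equation}
In this representation, the $n$th kernel of $T^{\beta/2}Z_T(w)$ is the following symmetric function on $(\mathcal A\times\R)^n$:
\[
T^{\beta/2}\frac{C_n}{n!}\,\hat w\Bigl(T(\varkappa(\ba)-\varphi)+\sum_ix_i\Bigr)\prod_i\bigl[d_{a_i}T^{-1}f_{\alpha_{a_i}}(x_i/T)\bigr]^{1/2}.
\]
The word $\ba$ contributes
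\begin{equation}\label{contrib}
T^\beta c_nd(\ba)\int|\hat w(T(\lambda-\varphi))|^2f_{\alpha(\ba)}(\lambda-\varkappa(\ba))\,d\lambda
\end{equation}
to the second moment. The integral is $O(1/T)$ if $\varkappa(\ba)\ne\varphi$ or $\alpha(\ba)>1$. In the remaining cases it is $O(T^{-1}\log T)$ for $\alpha(\ba)=1$ and $O(T^{-\alpha(\ba)})$ for $\alpha(\ba)<1$. The orders above $n_0$ together contribute $O(T^{\beta-1})$, by \eqref{A3tail}. So the words outside $\mathcal M(\varphi)$ are negligible.

For $\ba\in\mathcal M(\varphi)$, \eqref{mono} shows that the kernel converges pointwise to that of \eqref{limit}, with increasing modulus. Moreover, \eqref{contrib} increases to $c_nd(\ba)\gamma(\beta)\int|\hat w(x)|^2|x|^{\beta-1}dx<\infty$. Hence \eqref{limit} is well defined, and $T^{\beta/2}Z_T(w)\to Z(w)$ in $L_2$. We also obtain
\[
EZ(w)\overline{Z(v)}=\omega(\varphi)\gamma(\beta)\int\hat w\,\overline{\hat v}\,|x|^{\beta-1}dx,\qquad EZ(w)Z(v)=0,
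\]
the second identity by Lemma \ref{fourier}(b). The first form is positive definite and $L$ is onto, so the covariance of $LZ$ is non-singular.

If all words in $\mathcal M(\varphi)$ have length one, the limit is Gaussian. Otherwise, split one of them into non-empty words $\ba',\ba''$ and take $x=\varkappa(\ba')$ in the definition of $\Pi$. By \eqref{mono}, $T^\beta\Pi_{|\ba'|,|\ba''|}(T)$ is bounded away from $0$. Theorem \ref{crit} shows that the limit is not Gaussian.

For the joint convergence, use \eqref{coupling} for all harmonics. The limits in (iii) hold in $L_2$ and depend only on the $W_a$ with $\alpha_a<1$. Fix such an $a$ and a harmonic of type (i) or (ii). If $C_1\ne0$, then $\varkappa_a\ne\varphi$. So the first kernel of $r_TZ_T(w)$, restricted to $\{a\}\times\R$, is bounded in $L_2$ and tends to $0$ almost everywhere. It therefore tends to $0$ weakly. Apply Lemma \ref{chaos}(a) to all harmonics of types (i) and (ii), together with finitely many fixed Wiener integrals against these $W_a$. The limit is Gaussian, and the two groups are uncorrelated. Finally, the variables \eqref{limit} can be approximated in probability by continuous functions of finitely many such integrals. Together with \eqref{transfer}, this completes the proof.
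\end{proof}

\begin{remark}
Theorem \ref{cyc} decides the conjecture of ILRZ. For all $\alpha_j>0$ and all Hermite ranks, the classical law holds exactly when $\varphi\notin\Xi$, that is, away from the singularities of $h$. It is not enough to avoid the singularities of the Gaussian density $f$. Take $\rho(t)=\cos(\varkappa t)(1+t^2)^{-\alpha/2}$ with $\varkappa>0$, and $G(x)=e^x-\sqrt e$. Then $\beta(j\varkappa)=j\alpha$ for $j\ge1$. If $j\ge2$ and $j\alpha<1$, then $f$ is smooth at $\varphi=j\varkappa$. Yet the frequency is estimated at the rate $T^{1+j\alpha/2}$, with a limit in the $j$th Wiener chaos.
\end{remark}

The restriction on the $\alpha_j$ can also be removed for the weighted integrals that arise from general regression functions. The next result contains Theorem 4 of ILRZ and the continuous-time case of the main theorem of Ivanov, Leonenko, Ruiz-Medina and Savich (2013). The truncation of the spectral density is borrowed from the latter paper.

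\begin{theorem}
Assume \textbf{A1}, \textbf{A2} and \textbf{A4}. Let $v_T:[0,T]\to\R^d$ be measurable with $\sup_t|v_T(t)|\to0$, and put $\tilde v_T(\lambda)=\int_0^Te^{i\lambda t}v_T(t)dt$. Suppose that the matrix measures $(2\pi)^{-1}\tilde v_T\tilde v_T^*\,d\lambda$ converge weakly to a finite matrix measure $\mathbf m$. Suppose also that $\tilde v_T$ is bounded, uniformly in $T$, on an open set $U\supset\Xi$. Then
\[
\int_0^Tv_T(t)\varepsilon(t)\,dt\Longrightarrow N\Bigl(0,2\pi\int h\,d\mathbf m\Bigr).
\]
\end{theorem}

\begin{proof}
We may take $d=1$. For $u\ge0$ and large $T$,
\begin{equation}\label{weight}
\int|\tilde v_T|^2u\le C\int_Uu+C\sup_{\R\setminus U}u .
\end{equation}
The function $\min(h,M)$ is bounded and continuous, and the right side of \eqref{weight} tends to $0$ for $u=(h-M)_+$ as $M\to\infty$. This gives convergence of the variance. The uniform bound on $f^{*n}$ for $n\ge n_0$ gives \eqref{tail}.

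For an active pair, the relevant operator on $L_2(dx)$ has the kernel $\tilde v_T(x+y)[f^{*p}(x)f^{*q}(y)]^{1/2}$. Truncate both densities at the height $M$. By Plancherel's theorem, the truncated operator has norm at most $2\pi M\sup|v_T|\to0$. The error has squared Hilbert--Schmidt norm at most $\int|\tilde v_T|^2u_M$, where
\[
u_M=f^{*(p+q)}-\min(f^{*p},M)*\min(f^{*q},M).
\]
Off $\Xi$, these functions are continuous and decrease to $0$. They are integrable and vanish at infinity. By dominated convergence and Dini's theorem, the bound \eqref{weight} for $u_M$ tends to $0$. Lemma \ref{chaos}(a) completes the proof.
\end{proof}

\section{Remarks on the hypotheses}

The first example shows that condition (a) of Theorem \ref{iff} does not imply (b), however smooth the spectrum of the noise is near $\varphi$.

\begin{proposition}
For $G=H_2$ there is a spectral density $f$ such that $\nu$ is a positive multiple of Lebesgue measure near $\varphi=1$, but $\sqrt T\hat u_T$ has a non-Gaussian subsequential limit.
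\end{proposition}

\begin{proof}
Let $\Lambda(x)=(1-|x|)_+$ and $u(x)=\Lambda(x-2)+\frac12\Lambda(x-3)$. Then $u$ is supported in $[1,4]$, and $u(x)+u(2x)=1$ on $[1,2]$. Hence $\sum_{n\ge4}u(2^n|x|)=1$ for $0<|x|\le1/8$. List the triangles in this sum as $\gamma_j\Lambda((x-y_j)/\ell_j)$, $j\ge1$. Here $\gamma_j\in\{\frac12,1\}$, $\ell_j\le1/16$, $|y_j|\le3\ell_j$ and $\sum\ell_j^{1/2}<\infty$.

Let $P_j$ equal $\ell_j^{-1/2}$ on the interval of length $\ell_j$ centred at $10j$. Let $\tilde P_j$ equal $\gamma_j\ell_j^{-1/2}$ on the interval of length $\ell_j$ centred at $1-10j+y_j$. Both vanish elsewhere. Then $P_j*\tilde P_j(1+x)=\gamma_j\Lambda((x-y_j)/\ell_j)$. Let $f$ be $c$ times the sum of all these functions and their reflections, with $c$ chosen so that $\int f=1$.

The supports lie within distance less than $1/4$ of the integers $\pm10j$ and $\pm(1-10j)$. Two of these integers have sum $1$ only if they are $10j$ and $1-10j$. Therefore $h=2f*f=4c^2$ on $0<|\lambda-1|\le1/8$. On the other hand, $T=1/(4\ell_j)$ and $x=10j$ give $T\,\Pi_{1,1}(T)\ge c^2/8$. Apply Theorem \ref{crit}.
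\end{proof}

In this example $h(1)=0$, so there is no conflict with Theorem \ref{leb}. The second example shows that, without \textbf{A3}, Theorems \ref{crit} and \ref{iff} fail for every non-polynomial $G$.

\begin{proposition}\label{noA3}
If $G$ satisfies \textbf{A2} and is not a polynomial, then for each $\varphi>0$ there is a spectral density $f$ for which the classical law holds with some $b>0$, although $TV(T)$ is unbounded.
\end{proposition}

\begin{proof}
We take $\xi=\sum_{i\ge0}\xi_i$, a sum of independent Gaussian processes with spectral densities $f_i$ of masses $m_i$. For $i\ge1$ the masses $m_i\le4^{-i}$ will be chosen successively. Let $m_0=1-\sum_{i\ge1}m_i$, and let $f_0$ be $m_0$ times the standard normal density. At step $i$, choose $n=n_i\ge2^i$ with $C_n\ne0$. Writing $m=m_i$, put
\[
\ell=c_n(m/2)^nn^{-2},\qquad f_i(\lambda)=\frac m{2\ell}\,\mathbf 1\{\varphi/n+\ell\le|\lambda|\le\varphi/n+2\ell\}.
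\]
Let $\varepsilon_i=E[\varepsilon\mid\xi_0,\dots,\xi_i]$. This is the series of Wick powers $\sum_l(C_l/l!):\!(\xi_0+\dots+\xi_i)^l\!:$. Let $Z^{(i)}_T$ and $Y_T^{(i)}$ be the corresponding transforms. We claim that, if $m$ is small enough,
\begin{equation}\label{step}
\sup_T\sqrt T\,E|Z_T^{(i)}(w)-Z_T^{(i-1)}(w)|\le C/n_i,\qquad w\in\{1,s\},
\end{equation}
with $C$ independent of $i$.

A component of the noise with spectral density at most $M$ contributes at most $CM$ to $TE|Z_T(w)|^2$. A component with spectral mass $M$ at distance at least $\delta$ from $\varphi$ contributes at most $CMT/(1+T\delta)^2\le CM/\delta$. Write $\xi_i=\zeta+\bar\zeta$, where $\zeta$ carries the positive frequencies. Split $\varepsilon_i-\varepsilon_{i-1}$ into four parts.

\begin{enumerate}
\item The terms containing both $\xi_i$ and earlier processes have spectral density at most $2\|f_0+\dots+f_{i-1}\|_\infty\sum_lc_l\min(1,lm)$, by the binomial formula. Since $m_0\le1$, this tends to $0$ with $m$, uniformly in the later choices.
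\item The Wick powers of $\xi_i$ of orders above $n$ have total spectral density at most $Cm^{n+1}/\ell$. For fixed $n$ this is $O(m)$.
\item The Wick powers of $\xi_i$ of orders at most $n$, with the term $\zeta^n$ removed, have spectral mass $O(m)$. It lies below $(n-1)(\varphi/n+2\ell)$, which is at most $\varphi-\varphi/(2n)$ for small $m$.
\item The term $(C_n/n!)\zeta^n$ has spectral mass $n^2\ell$, which lies in $[\varphi+n\ell,\varphi+2n\ell]$.
\end{enumerate}

Parts 1--3 contribute at most $1/n$ to \eqref{step} once $m$ is small. If $T\ell\ge n^2$, part 4 contributes at most $C(T\ell)^{-1/2}\le C/n$. If $T\ell\le n^2$, we use $E|\zeta(t)|^n=(m/2)^{n/2}\Gamma(1+n/2)$. Its contribution is then at most
\[
n\sqrt{T\ell}\;\Gamma(1+n/2)/\sqrt{n!}\le Cn^{9/4}2^{-n/2}\le C/n .
\]
This proves \eqref{step}.

Each $\varepsilon_i$ is a function of a Gaussian process whose spectral density is bounded, and continuous at $\varphi$. Its function $h$ is thus continuous at $\varphi$. Theorem \ref{leb} gives $\sqrt TY_T^{(i)}\Rightarrow N(0,2\pi b_iJ)$, with $0<b_0\le b_1\le\cdots$. The bounds \eqref{step} are summable. Hence $b_i\to b<\infty$ and $\sqrt TY_T\Rightarrow N(0,2\pi bJ)$. Finally, part 4 gives $TV(T)\ge n_i/2$ at $T=1/(2n_i\ell)$.
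\end{proof}

\section{Final comments}

For the cyclical model, Theorem \ref{cyc} covers every value of the parameters, and the single number $\beta(\varphi)$ determines the rate. Under \textbf{A3}, the rate is governed by the mass of $\nu$ near $\varphi$. Normality fails exactly when a pair of short frequency intervals produces mass of the same order.

If $G$ is not a polynomial and $\rho$ lies in no $L_p$ with $p<\infty$, we have only the sufficient condition of Theorem \ref{leb}. Proposition \ref{noA3} shows that the criterion is false in that generality. Normalizations faster than $\sqrt T$, which may be relevant at zeros of the spectrum, have not been considered.

\section*{Appendices}

\subsection*{Appendix 1}

\noindent\textbf{Proof of Lemma \ref{chaos}.} (a) This part is standard. By Nualart and Peccati (2005) and Peccati and Tudor (2005), a vector of multiple integrals of fixed orders is asymptotically Gaussian if its covariance matrix converges and all contractions $\psi\otimes_p\psi$, $0<p<n$, of its kernels tend to $0$. Here $\|\psi\otimes_p\psi\|\le\|\psi\|_*\|\psi\|$. Pass to a subsequence on which the covariances in each chaos converge, apply this theorem to the first $K$ orders, and let $K\to\infty$ using \eqref{tail}.

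(b) The idea of extracting asymptotically Gaussian factors from the kernels is used, for chaos of bounded order, by Herry, Malicet and Poly (2024) and Assaad (2026). We give a direct argument that allows infinitely many orders.

Fix an order $n$ with $\|\psi_{nm}\|_*\not\to0$. Let $d$ be the largest integer such that, along some subsequence,
\[
\langle\psi_{nm},u_1\otimes\dots\otimes u_d\rangle\ge c>0
\]
for unit tensors $u_i=u_{im}$ of fixed orders $n_i\ge1$. Then $2\le d\le n$. Replace $u_1$ by the normalized contraction of $\psi_{nm}$ against $u_2\otimes\dots\otimes u_d$. The new $u_1$ is symmetric, and the scalar product does not decrease. For any tensors $v,v'$ whose orders add up to $n_1$,
\[
|\langle\psi_{nm},v\otimes v'\otimes u_2\otimes\dots\otimes u_d\rangle|\ge c\,|\langle u_1,v\otimes v'\rangle| .
\]
So the maximality of $d$ gives $\|u_1\|_*\to0$. Treating $u_2,\dots,u_d$ in turn, we may assume that every $u_i$ is symmetric and $\|u_i\|_*\to0$.

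Put $U_{im}=I_{n_i}(u_i)$. By tightness and (a), along a subsequence $(F_m,U_m)\Rightarrow(F,U)$, where $U$ is centred Gaussian and $\Cov U_m\to\Cov U$. For a finite list $S$ of indices, with repetitions allowed, let $X_S$ be the multiple integral of $\bigotimes_{i\in S}u_i$. The product formula gives
\[
U_{jm}X_S=X_{S+j}+\sum_{i\in S}E(U_{im}U_{jm})\,X_{S-i}+o_{L_2}(1).
\]
Indeed, every other term contains a contraction of $u_j$ with some $u_i$ that does not exhaust both tensors. Its norm is at most $\|u_i\|_*+\|u_j\|_*$, and further contractions with unit tensors do not increase it.

This is the recursion that defines Wick polynomials. Let $H_S$ be the Wick polynomial of the list $S$ for the law of $U$. By induction and hypercontractivity, $X_S-H_S(U_m)\to0$ in $L_2$. The products $F_mH_S(U_m)$ are bounded in $L_{4/3}$, so
\[
E[FH_S(U)]=\lim_m\ l!\,\Bigl\langle\psi_{lm},\bigotimes_{i\in S}u_i\Bigr\rangle,\qquad l=\sum_{i\in S}n_i .
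\]
This is non-zero for $S=(1,\dots,d)$. It vanishes for all sufficiently long lists, because the scalar product is then at most $\|\psi_{lm}\|_*\to0$ in absolute value.

Write $U$ as an injective linear image of a standard Gaussian vector. We have shown that $P=E[F\mid U]$ is a polynomial of degree at least $2$ in that vector. Such a polynomial grows at least quadratically on an open cone, so $Ee^{tP^2}=\infty$ for all $t>0$. By Jensen's inequality, $Ee^{tF^2}=\infty$ for all $t>0$. Hence $F$ is not Gaussian. \qed

\subsection*{Appendix 2}

We complete the proof of Theorem \ref{iff} by a Tauberian argument in the spirit of Loomis (1943). Let $r_T=\sqrt T$, assume \eqref{V}, and suppose that $\Cov(\sqrt TY_T)\to2\pi bJ$. Put $K(x)=|\hat1(x)|^2=2(1-\cos x)/x^2$ and $w_0(s)=s-\frac12$. Then $\hat1\,\overline{\hat w_0}=iK'/2$, and both $K$ and $K'$ are $O((1+x^2)^{-1})$.

Adding the variances of the first two coordinates gives $TE|Z_T(1)|^2\to2\pi b$. By the form of $J$, these two coordinates are asymptotically uncorrelated with
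\[
\sqrt T\bigl(Y_T^3-\tfrac B2Y_T^1+\tfrac A2Y_T^2\bigr)=\sqrt T\,\re\bigl((B-iA)Z_T(w_0)\bigr).
\]
Since $B-iA\ne0$, Lemma \ref{fourier}(b) gives $TEZ_T(1)\overline{Z_T(w_0)}\to0$. By \eqref{cov},
\begin{equation}\label{taub}
\int K\,d\sigma_T\to2\pi b,\qquad\int K'\,d\sigma_T\to0 .
\end{equation}

By Lemma \ref{fourier}(a), the family $\sigma_T$ is vaguely relatively compact. Let $\sigma$ be a limit point as $T\to\infty$, and put $\sigma_0=\sigma-b\,dx$. We have $\sigma_{LT}(D)=L\sigma_T(D/L)$ for $L>0$. Applying \eqref{taub} at $LT$, and using the tail bound of Lemma \ref{fourier}(a), we find
\[
\int K(Lx)\,\sigma_0(dx)=\int K'(Lx)\,\sigma_0(dx)=0,\qquad L>0 .
\]
An even function $\chi\in C_c^\infty(\R)$ satisfies $\chi(t)=\int_0^\infty\chi''(L)(L-|t|)_+\,dL$. Its Fourier transform is therefore $\int_0^\infty\chi''(L)L^2K(Lx)\,dL$. By Fubini's theorem, $\sigma_0$ annihilates this transform and its derivative. In other words, it annihilates the Fourier transforms of $\chi(t)$ and $t\chi(t)$. Every test function has the form $\chi_1(t)+t\chi_2(t)$ with even $\chi_1,\chi_2\in C_c^\infty(\R)$. So the tempered measure $\sigma_0$ has Fourier transform zero, and $\sigma_0=0$. Thus $\sigma_T\to b\,dx$ vaguely, which is condition (a). \qed

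\end{document}
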